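# A short proof of Leary's theorem on finite subgroups of groups of type VF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leary proved that for every finite group $Q$ not of prime power order, some group of type VF has infinitely many conjugacy classes of subgroups isomorphic to $Q$ and only finitely many conjugacy classes of other finite subgroups. We give a short elementary proof, based on the homology of the universal abelian cover of one explicit one-relator complex. The proof uses no equivariant degree theory, equivariant triangulation, Morse theory or CAT(0) geometry.

## 1. Introduction

A group is of *type F* if it has a finite classifying space, and of *type VF* if it has a finite-index subgroup of type F. A group of type VF has only finitely many conjugacy classes of subgroups of prime power order [4, IX.13.2]. Leary and Nucinkis [10] found the first groups of type VF with infinitely many conjugacy classes of finite subgroups. Their construction applies to finite groups that act without a fixed point on a finite contractible complex, which excludes cyclic groups, among others. The best possible result is due to Leary.

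**Theorem** (Leary [9, Theorem 18]). *Let $Q$ be a finite group not of prime power order. There are a group $H$ of type F and a semidirect product $G=H\rtimes Q$ such that $G$ has infinitely many conjugacy classes of subgroups isomorphic to $Q$, and finitely many conjugacy classes of other finite subgroups.*

**Corollary** (Leary [9, Theorem 2]). *Let $Q_1,\dots,Q_n$ be finite groups, none of prime power order. There is a group of type VF that has infinitely many conjugacy classes of subgroups isomorphic to a finite group $Q$ if and only if $Q$ is isomorphic to some $Q_i$.*

We prove both statements in full.

### The earlier proof, and what is new

The only earlier proof I know is Leary's. We keep its strategy: construct an infinite but cocompact contractible complex on which $Q$ has no fixed point, and then form an extension of the associated Bestvina–Brady group [1]. Both halves become simpler.

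**The complex.** The construction in [9] is due to Oliver and generalises one of Conner and Floyd [6]; it is used again in [11]. It builds a $Q$-equivariant self-map of degree zero on a representation sphere. It then applies equivariant triangulation and equivariant simplicial approximation, and forms a mapping telescope.

We replace all of this by the presentation
$$\langle\, a,t \mid a^p\,[a,[a,t]]\,\rangle .$$
A short calculation shows that the universal abelian cover $K_p$ of its presentation complex is acyclic over every field of characteristic other than $p$. So for distinct primes $p$ and $q$, the join $K_p*K_q$ is contractible, and $C_p\times C_q$ acts on it without a fixed point. To pass to a general $Q$ we need only Cauchy's theorem. This construction is the main new ingredient.

**The group.** In [9], type F comes from extending Bestvina–Brady Morse theory to a locally infinite cube complex, and the conjugacy classes are analysed with CAT(0) geodesics. Here type F is read off from a poset of cosets, and the conjugacy classes are separated by reduced words in a free group. The other facts we need about right-angled Artin groups follow from one induction using a tree.

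**Borrowed ideas.** Playing coprime torsion off in a join or product is a familiar device; compare [14]. Our coset poset is a variant of the modified Deligne complex of Charney and Davis [5]. Deleting its cone points is a known technique for Coxeter groups (see [12, §3]) and for kernels of characters of Artin groups [2, 7]. Separating conjugacy classes by a homomorphism to $\mathbb Z$ comes from [10]; see also [3].

### Standard facts

Besides elementary algebraic topology, we use only the following.

- **(S1)** Suppose a group acts on a contractible simplicial complex with finitely many orbits of simplices. If the stabiliser of each simplex fixes it pointwise and is of type F, then the group is of type F [8, Theorem 7.3.4].
- **(S2)** The coset graph of an amalgam of a tree of groups is a tree. A finite group acting on a tree without inversions fixes a vertex [15, §I.4].
- **(S3)** Over a field $k$, the join of a $k$-acyclic complex with any complex is $k$-acyclic. The join of a connected complex with a nonempty complex is simply connected [13, §2].

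Simplices are nonempty, $[x,y]=xyx^{-1}y^{-1}$, and $C_p$ is the cyclic group of order $p$.

## 2. The complex

**Lemma 1.** *For each prime $p$, the group $C_p\times\mathbb Z$ acts freely, with finitely many orbits of simplices, on a simplicial complex $K_p$ that is $k$-acyclic for every field $k$ of characteristic other than $p$.*

*Proof.* The group $\langle a,t\mid a^p[a,[a,t]]\rangle$ has abelianisation $\langle a\rangle\times\langle t\rangle=C_p\times\mathbb Z$. Let $K_p$ be the corresponding regular cover of the presentation complex. A finite triangulation of the presentation complex lifts to the required simplicial structure.

We compute homology using the original cells. Put
$$R=k[C_p\times\mathbb Z],\qquad N=1+a+\dots+a^{p-1}.$$
The cellular chain complex is $R\rho\to R\alpha\oplus R\beta\to R$, where $\rho$ is a lift of the 2-cell and $\alpha,\beta$ are lifts of the edges $a,t$. The loop $a^p$ lifts to the cycle $N\alpha$, and $[a,t]$ lifts to the cycle
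$$z=(1-t)\alpha+(a-1)\beta .$$
Hence $[a,[a,t]]$ lifts to $az-z$, and
$$\partial\alpha=a-1,\qquad \partial\beta=t-1,\qquad \partial\rho=N\alpha+(a-1)z .$$

Since $p$ is invertible in $k$, we have $R=R/(a-1)\times R/(N)$, and the chain complex splits accordingly.

- Over $R/(a-1)=k[t^{\pm1}]$ we have $\partial\rho=p\alpha$, $\partial\alpha=0$ and $\partial\beta=t-1$. The only homology is $k$, in degree $0$.
- Over $R/(N)$ the element $a-1$ is a unit, so $\alpha,z$ is a basis of the 1-chains. Since $\partial\rho=(a-1)z$, $\partial z=0$ and $\partial\alpha=a-1$, this summand is exact. ∎

**Proposition 2.** *Let $Q$ be a finite group not of prime power order. There is a group $E=\mathbb Z^m\rtimes Q$, with $Q$ permuting the coordinates, that acts on a contractible simplicial complex $L$ so that:*

*(a) $\mathbb Z^m$ has finitely many orbits of simplices, and any element of $\mathbb Z^m$ that stabilises a simplex fixes it pointwise;*

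*(b) a subgroup of $Q$ stabilises some simplex if and only if it is a proper subgroup.*

*Proof.* By Cauchy's theorem, $Q$ has subgroups $C_p$ and $C_q$ of distinct prime orders. Form the induced $Q$-complex
$$Y=(Q\times_{C_p}K_p)\ \sqcup\ (Q\times_{C_q}K_q).$$
Its components $Y_1,\dots,Y_m$ are $|Q|/p$ copies of $K_p$ and $|Q|/q$ copies of $K_q$. The stabiliser of $Y_i$ in $Q$ has order $p$ or $q$ and acts freely on $Y_i$.

The translations $t$ of $K_p$ and $K_q$ induce an automorphism of $Y$ commuting with $Q$. Let the $i$th basis vector of $\mathbb Z^m$ act by this automorphism on $Y_i$, and trivially on the other components. This gives an action of $E=\mathbb Z^m\rtimes Q$ on $Y$, where $Q$ permutes the coordinates as it permutes the components.

Let $S$ be the disjoint union of the sets $Q/P$ over all proper subgroups $P<Q$, with $\mathbb Z^m$ acting trivially. Then $E$ acts on the join
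$$L=S*Y_1*\dots*Y_m .$$

Over any field, at least one of $K_p$ and $K_q$ is acyclic. By (S3), $L$ is simply connected and acyclic over every field. By the universal coefficient theorem, its reduced integral homology is both torsion (use $\mathbb Q$) and torsion-free (use the fields $\mathbb F_\ell$), hence zero. So $L$ is contractible.

A simplex $\sigma$ of $L$ is a join of simplices, at most one from each factor. Thus (a) follows from Lemma 1, since each coordinate of $\mathbb Z^m$ acts freely and cocompactly on its own factor and trivially on the others.

For (b), each proper subgroup of $Q$ fixes a point of $S$. Suppose that $Q$ stabilises $\sigma$. If $\sigma$ meets $S$, then $Q$ fixes a point of $S$, which is impossible. If $\sigma$ meets $Y_i$, then the stabiliser of $Y_i$ in $Q$ fixes the barycentre of $\sigma\cap Y_i$, which is also impossible. ∎

## 3. A lemma on right-angled Artin groups

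For a simplicial complex $K$, define
$$A(K)=\big\langle\, x_\sigma\ \ (\sigma\text{ a simplex of }K)\ \big|\ [x_\sigma,x_\tau]=1\text{ whenever }\sigma\subset\tau\,\big\rangle .$$
If $J$ is a subcomplex, then $A(J)$ is a subgroup of $A(K)$, because killing the other generators gives a retraction. Regarding a simplex $\sigma$ and its boundary as subcomplexes, we have
$$A(\sigma)=A(\partial\sigma)\times\langle x_\sigma\rangle,\qquad A(\emptyset)=1. \tag{1}$$

Order by inclusion the cosets $gA(\sigma)$, where $g\in A(K)$ and $\sigma$ is a simplex or $\emptyset$. Let $D(K)$ be the order complex of this poset. Its simplices are the chains
$$gA(\sigma_0)\subset\dots\subset gA(\sigma_r),\qquad \sigma_0\subsetneq\dots\subsetneq\sigma_r . \tag{2}$$
A group $E$ acting on $K$ acts on $A(K)$ by $e(x_\sigma)=x_{e\sigma}$. Then $A(K)\rtimes E$ acts on cosets by $ge\cdot hA(J)=g\,e(h)A(eJ)$, and so acts on $D(K)$.

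The following facts are essentially standard. We include their proof.

**Lemma 3.** *Let $K$ be a finite-dimensional simplicial complex.*

*(a) If $K$ is finite, then $A(K)$ is of type F.*

*(b) $D(K)$ is contractible.*

*(c) If a group $E$ acts on $K$, then every finite subgroup of $A(K)\rtimes E$ is conjugate into $E$.*

*Proof.* We induct on $d=\dim K$, starting from the trivial case $K=\emptyset$. Let $J$ be the $(d-1)$-skeleton, and let $\sigma$ range over the $d$-simplices. The presentation shows that $A(K)$ is obtained from $A(J)$ by amalgamating each $A(\sigma)$ along $A(\partial\sigma)$. By (S2), the following graph $T$ is a tree. Its vertices are the cosets $gA(J)$ and $gA(\sigma)$. For each $\sigma$ and each coset $gA(\partial\sigma)$, it has an edge joining $gA(J)$ to $gA(\sigma)$.

(a) Apply (S1) to the action of $A(K)$ on $T$. The stabilisers are of type F by induction and (1).

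(b) The complex $D(K)$ contains disjoint subcomplexes $gD(J)$, one for each vertex $gA(J)$ of $T$. The rest of $D(K)$ consists of one cone for each edge of $T$, with base $gD(\partial\sigma)\subseteq gD(J)$ and apex $gA(\sigma)$. By induction, $D(J)$ and $D(\partial\sigma)$ are contractible. So collapsing each $gD(J)$ to a point is a homotopy equivalence. It turns each cone into the suspension of a contractible complex, which deformation retracts to an arc joining its poles. What remains is the tree $T$.

(c) The group $A(K)\rtimes E$ acts on $T$ without inversions. After conjugation, a finite subgroup therefore fixes the vertex $A(J)$ or a vertex $A(\sigma)$. Writing $E_\sigma$ for the stabiliser of $\sigma$ in $E$, the stabilisers of these vertices are
$$A(J)\rtimes E\qquad\text{and}\qquad A(\sigma)\rtimes E_\sigma=\big(A(\partial\sigma)\rtimes E_\sigma\big)\times\langle x_\sigma\rangle .$$
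As $\langle x_\sigma\rangle$ is torsion-free, the finite subgroup lies in $A(J)\rtimes E$ in either case. Now apply induction. ∎

## 4. Proof of the Theorem

Take $L$ and $E=\mathbb Z^m\rtimes Q$ from Proposition 2. By part (a) of that proposition, $L$ is finite-dimensional. Put $A=A(L)$, and let
$$\varphi\colon A\rtimes E\to\mathbb Z$$
be the homomorphism sending every $x_\sigma$ to $1$ and $E$ to $0$. Define
$$B=A\cap\ker\varphi,\qquad H=B\rtimes\mathbb Z^m,\qquad G=\ker\varphi=H\rtimes Q .$$

### Step 1. $H$ is of type F

Let $D^+\subset D(L)$ be the subcomplex of chains (2) with $\sigma_0\neq\emptyset$. The omitted vertices are the singletons $\{g\}$. No two of them are adjacent, and the link of each is a copy of the barycentric subdivision of $L$. Thus $D(L)$ is obtained from $D^+$ by coning off contractible subcomplexes. By Lemma 3(b), $D^+$ is contractible.

A simplex (2) of $D^+$ is unchanged when $g$ is replaced by $gx_{\sigma_0}^{-\varphi(g)}\in B$. So it is a $B$-translate of the chain
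$$A(\sigma_0)\subset\dots\subset A(\sigma_r). \tag{3}$$
By Proposition 2(a), there are finitely many $\mathbb Z^m$-orbits of such chains. Hence $H$ has finitely many orbits of simplices in $D^+$.

The stabiliser of (3) in $H$ fixes each term of the chain. It equals
$$\big(B\cap A(\sigma_0)\big)\times\Lambda,$$
where $\Lambda\le\mathbb Z^m$ is the subgroup stabilising every $\sigma_i$. The product is direct because $\Lambda$ fixes $\sigma_0$ pointwise. Since $x_{\sigma_0}$ is central in $A(\sigma_0)$ and $\varphi(x_{\sigma_0})=1$, we have
$$B\cap A(\sigma_0)\cong A(\sigma_0)/\langle x_{\sigma_0}\rangle\cong A(\partial\sigma_0).$$
This group is of type F by Lemma 3(a), and $\Lambda$ is free abelian of finite rank. So every simplex stabiliser is of type F, and $H$ is of type F by (S1).

### Step 2. Finitely many classes of finite subgroups not isomorphic to $Q$

The group $E$ acts transitively on $\mathbb Z^m$ by translations and coordinate permutations, and the stabiliser of $0$ is $Q$. A finite subgroup of $E$ fixes the coordinatewise minimum of any one of its orbits, so it is conjugate into $Q$. Together with Lemma 3(c), this shows that every finite subgroup $U$ of $G$ has the form $wPw^{-1}$, with $P\le Q$ and $w\in A\rtimes E$.

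If $U\not\cong Q$, then $P$ is proper. By Proposition 2(b), $P$ commutes with some $x_\sigma$. We may therefore replace $w$ by $wx_\sigma^{-\varphi(w)}$, which lies in $G$. So $U$ is conjugate in $G$ to one of the finitely many subgroups of $Q$.

### Step 3. Infinitely many classes of subgroups isomorphic to $Q$

We claim that $\varphi$ vanishes on the normaliser of $Q$ in $A\rtimes E$. Suppose that $ge$ normalises $Q$, where $g\in A$ and $e\in E$. Projecting to $E$ shows that $e$ normalises $Q$, and hence so does $g$. Then $[g,Q]\subseteq A\cap Q=1$, so $g$ is fixed by $Q$.

For each $d$, killing all $x_\sigma$ with $\dim\sigma\ne d$ gives a $Q$-equivariant homomorphism from $A$ to the free group on the $d$-simplices of $L$. The image of $g$ is a reduced word fixed by $Q$, so each of its letters is fixed by $Q$. By Proposition 2(b), this word is empty. Since $\varphi(g)$ is the sum over $d$ of the exponent sums of these words, $\varphi(ge)=\varphi(g)=0$. This proves the claim.

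Fix a generator $x=x_\sigma$. The subgroups $x^iQx^{-i}$, for $i\in\mathbb Z$, all lie in $G$. If $h\in G$ conjugates $x^iQx^{-i}$ to $x^jQx^{-j}$, then $x^{-j}hx^i$ normalises $Q$, and so
$$0=\varphi(x^{-j}hx^i)=i-j .$$
These subgroups are therefore pairwise non-conjugate in $G$. This proves the Theorem. ∎

### Proof of the Corollary

Let $G_i=H_i\rtimes Q_i$ be given by the Theorem, and put $\Gamma=G_1*\dots*G_n$. By (S2), $\Gamma$ acts cocompactly on a tree, with each stabiliser trivial or conjugate to some $G_i$. The kernel of $\Gamma\to\prod_i Q_i$ has finite index, and its stabilisers are trivial or conjugate to some $H_i$. It is of type F by (S1).

By (S2), every finite subgroup of $\Gamma$ is conjugate into some $G_i$. Since $\Gamma$ retracts onto $G_i$, subgroups that are non-conjugate in $G_i$ remain non-conjugate in $\Gamma$. The Corollary follows. ∎
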